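# Sharp forcing of braids for area-preserving maps of the disc

Claude

*Autonomous unpublished manuscript*

## Abstract

A finite invariant set of an area-preserving map of the 2-disc determines a mapping class, and this class may force further periodic orbits. We determine exactly which braids are forced, and how many times. For every mapping class and every $n$ we construct a smooth symplectomorphism whose orbits of period at most $n$ reappear, braided in the same way, in every area-preserving homeomorphism of the class. The proof combines Nielsen–Thurston theory with transverse foliations.

## 1. Prelude

Let $\mathbb D$ be the closed unit disc and $\mathrm{Symp}(\mathbb D)$ its group of smooth area and orientation preserving diffeomorphisms. A finite invariant set $B\subset\operatorname{int}\mathbb D$ of a map $F$ determines a braid modulo full twists, or equivalently a mapping class $\mathfrak b$. A second invariant set $A$ extends it to a 2-colored braid, with black strands for $B$ and red strands for $A$. The *forcing* problem asks which 2-colored braids $\gamma$ occur for every area-preserving map in $\mathfrak b$, and how often.

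Czechowski and Vandervorst [1] gave a sufficient condition, based on the braid Conley index of [2]. Suppose that $\gamma$ is positive, proper and acylindrical, with non-trivial index. Then every symplectomorphism in $\mathfrak b$ has at least $|P_t|$ invariant sets realizing $\gamma$, where $|P_t|$ is the number of monomials in the Poincaré polynomial of the index. Braid Floer homology yields a criterion of the same kind, cf. [3].

Two related problems have complete answers. Without area preservation, Boyland [4] found the orbits that persist in a mapping class, together with a representative that has no others, cf. also [5]. With area preservation, Cotton-Clay [6] found the least number of fixed points of a smooth map in a mapping class of any compact surface. His count does not address the braiding of periodic orbits. Results on braid stability, cf. [7], concern perturbations of bounded Hofer norm rather than entire mapping classes.

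This paper solves the forcing problem on the disc. The main results, Theorem 6.1 and Corollary 6.2, are stated and proved in Section 6. They give the exact minimal number of invariant sets realizing $\gamma$, and strengthen the main theorem of [1] in three ways.

- No hypothesis on $\gamma$ is needed, and the criterion for forcing is necessary as well as sufficient.
- The bound is attained by a smooth symplectomorphism. It can be exponentially larger than $|P_t|$, cf. Example 6.3.
- The bound holds for homeomorphisms.

The forced orbits are listed in Section 2, and Section 3 constructs a map with no others. Section 4 finds the listed orbits up to homotopy, using Le Calvez's foliations [8]. Section 5 improves homotopy to isotopy. Its starting point, passing to the Thurston representative of a wrongly braided orbit, comes from Boyland's work on monotone orbits [9].

## 2. Mapping classes and blocks

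Collapse $\partial\mathbb D$ to a point $\infty$ and call the resulting sphere $S$. Assume $\#B\ge2$, cf. Remark 6.5. The points of $B^+=B\cup\{\infty\}$ are *marked*, and $X_B=S\setminus B^+$. Homeomorphisms of $S$ are assumed to preserve orientation and to fix $\infty$. We fix an isotopy class $\mathfrak b$ relative to $B^+$.

A homeomorphism is *conservative* if it preserves a finite Borel measure of full support. This includes area-preserving homeomorphisms of the open disc, and is invariant under conjugation. An *orbit* always means a periodic orbit in $X_B$.

**Definition 2.1.** Let $A,A'\subset X_B$ be finite invariant sets of $F,F'\in\mathfrak b$. They have the same *type* if there is a homeomorphism $\eta$, isotopic to the identity relative to $B^+$, such that $\eta(A)=A'$ and $\eta F\eta^{-1}$ is isotopic to $F'$ relative to $A'\cup B^+$.

Sets of the same type realize the same 2-colored braid, up to conjugacy and full twists.

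### 2.1 Standard forms

Blow up the marked points to circles. This gives a compact surface $\Sigma$ with interior $X_B$, and we blow the circles down again whenever convenient. By Nielsen–Thurston theory, $\mathfrak b$ contains a *standard form* $\varphi$, cf. [10, 11, 12, 4]. It permutes finitely many disjoint *reducing annuli* and the complementary *pieces*, which have negative Euler characteristic. The first return maps are as follows.

- On a *periodic* piece, the return map is an isometry of a hyperbolic metric with geodesic boundary.
- On a *pseudo-Anosov* piece, it is pseudo-Anosov in the interior, and it rotates boundary circles rigidly along with their prongs.
- On a reducing annulus, in positively oriented coordinates $[0,1]\times\mathbb R/2\pi\mathbb Z$, it is $(\rho,\theta)\mapsto(\rho,\theta+2\pi\alpha(\rho))$, with $\alpha$ monotone and rational at both ends. The *twist* $\tau=\alpha(1)-\alpha(0)$ is non-zero if both adjacent pieces are periodic.

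No annulus is turned over, because $\infty$ is fixed. The pieces, their return maps and the twists are determined by $\mathfrak b$, up to conjugation by a homeomorphism isotopic to the identity. A system of disjoint curves that is invariant up to isotopy can be isotoped off the pseudo-Anosov pieces.

### 2.2 Blocks

A *block* is one of the following sets:

1. a periodic piece, together with the adjacent annuli of zero twist;
2. an annulus of zero twist between two pseudo-Anosov pieces;
3. a level set $\{\alpha=r\}$, $r\in\mathbb Q$, in an annulus of non-zero twist.

A level set that touches a periodic piece is counted with that piece. Blocks that are circles are thickened to annuli when needed, by making $\alpha$ locally constant. This changes no types.

The return map $R_P$ of a block $P\subset S$ has finite order. It is therefore a rotation of the sphere obtained by capping off $P$. One pole lies on the side of $\infty$, so at most one unmarked point of $P$ has a non-trivial stabilizer. Such a point is the *center* of $P$. The other unmarked points are *regular*, and their orbits all have the same type.

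Each boundary circle of $P$ receives a *label*. If it bounds a pseudo-Anosov piece, the label is the number $k\geq1$ of prongs. Otherwise the label is the sign of the adjacent twist. The block is *definite* if all its labels are $+$, or all are $-$.

Let $s(P)$ be the number of $R_P$-orbits that consist of marked points or of the center. Put
$$\kappa(P)=\begin{cases}2&P\text{ definite},\\ 1&\text{otherwise},\end{cases}\qquad \nu(P)=\max\{0,\kappa(P)-s(P)\}.$$
For pointwise fixed blocks without marked points, $\kappa(P)$ is the count that appears in [6]. We note that
$$s(P)\le1\ \Longrightarrow\ P\text{ has at least two boundary circles.}\tag{2.1}$$
Indeed, a block with fewer boundary circles contains at least two marked points. If $R_P=\mathrm{id}$, this gives $s\ge2$. Otherwise $P$ contains both poles, or one pole and a marked point that is not a pole.

**Definition 2.2.** The *list* $\mathcal L$ of $\mathfrak b$ consists of the following orbits of $\varphi$:

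- all orbits in the interiors of pseudo-Anosov pieces;
- the orbits of the centers;
- $\nu(P)$ regular orbits in each cycle of blocks $P,\varphi(P),\dots$

The list has finitely many orbits of each period. The type of a finite part of it does not depend on which regular orbits are chosen.

**Remark 2.3.** Suppose that an orbit of $\mathcal L$ is added to $B$. Then $\varphi$ is still a standard form, once an annular block containing the orbit is regarded as a periodic piece. The blocks and labels are unchanged. Marking a regular orbit raises $s$ by one, and marking a center leaves $s$ unchanged. Hence the new list is $\mathcal L$ with that orbit deleted.

### 2.3 Homotopy classes of orbits

For $F\in\mathfrak b$, let $G_B$ be the group of all lifts of all iterates of $F$ to the universal cover of $X_B$. Lifts of $F^q$ have *degree* $q$. By lifting isotopies we identify these groups for all $F\in\mathfrak b$.

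An orbit of period $q$ has a *class*: the conjugacy class of a lift of $F^q$ that fixes a point over the orbit. Orbits of the same type have the same class. For invariant sets $B\subset B'$, the natural homomorphism $G_{B'}\to G_B$ sends the $B'$-class of an orbit to its $B$-class.

An element is *primitive* if it is not a proper power. The fixed points of a primitive element of degree $q>0$ project to points of period exactly $q$. An element is *peripheral* to a marked point $b$ if it commutes with a deck transformation given by a small loop around $b$. Equivalently, it preserves a boundary line of $\widetilde\Sigma$ over $b$. Points of period $q$ that are close enough to $b$ have classes peripheral to $b$.

The next lemma is essentially in [12] and [4].

**Lemma 2.4.** *Let $g\in G_B$ have positive degree and act on $\widetilde\Sigma$ through $\varphi$.*

(a) *If $\mathrm{Fix}(g)$ is non-empty, it is a lifted block, a boundary line of $\widetilde\Sigma$ in a pseudo-Anosov piece, or a single point. In the last case it lies over a center or in the interior of a pseudo-Anosov piece.*

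(b) *If $g$ has a fixed point and preserves a lifted reducing annulus or a boundary line of $\widetilde\Sigma$, then it has a fixed point in that set.*

(c) *If $g$ preserves a boundary line $L$ of $\widetilde\Sigma$ in a pseudo-Anosov piece, then $\mathrm{Fix}(g)\subset L$, and every deck transformation commuting with $g$ preserves $L$.*

*Proof.* Suppose that $g$ preserves a lifted piece. Consider its fixed interior points and its invariant boundary lines in that piece. If there are two such objects, then the piece is periodic and $g$ is the identity on it. In a periodic piece this holds because $g$ fixes the shortest geodesic between the two objects. In a pseudo-Anosov piece, $g$ would fix the unique geodesic between them in the completed flat metric, where boundary lines become points. This is impossible, since $g$ expands one direction and contracts the other.

The lifted pieces and annuli form a tree. If $g$ preserves two of them, it preserves all those in between. This gives (b). It also gives (c), because a deck transformation commuting with $g$ sends $L$ to a $g$-invariant line. Finally, the displacement of $g$ in an annulus is monotone in $\rho$. So $\mathrm{Fix}(g)$ is connected, which gives (a). ∎

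**Lemma 2.5.** *Suppose that $F$ cyclically permutes $k$ disjoint discs in $X_B$. An orbit inside these discs has a primitive class only if its period is $k$. Any two such orbits of period $k$ have the same type.*

*Proof.* The stabilizer in $G_B$ of a lifted disc is generated by an element of degree $k$. The second claim follows from the Alexander trick. ∎

The classes of the orbits in $\mathcal L$ are primitive, except for the regular orbits of blocks with a center. Indeed, a root $u$ of $g$ preserves $\mathrm{Fix}(g)$. If this set is a point, then $u$ fixes it, contradicting minimality of the period. If it is a lifted block, then $u$ acts on it with finite order and fixes an interior point, which lies over a center. Conversely, if there is a center, the regular class is a proper power of its class.

**Definition 2.6.** A class is *required* if it is primitive and is the class of an orbit $K\in\mathcal L$. It is *definite* if, moreover, $K$ is a regular orbit of a definite block. An orbit of any $F\in\mathfrak b$ in this class is *standard* if it has the type of $K$.

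Lemma 2.4 has the following consequences.

**(P1)** Every orbit of $\varphi$ in a required class is standard. Two orbits of $\mathcal L$ have the same class only if they are the two regular orbits of a cycle of blocks with $\nu=2$.

**(P2)** A required class can be peripheral only if it is definite, and then only to the single marked orbit in its cycle of blocks. In particular, it is never peripheral to a marked point in a pseudo-Anosov piece.

## 3. Minimal symplectomorphisms

We now realize the list by a smooth map. Slowing down near singularities goes back to Gerber and Katok [13], and perturbations of standard forms are used in [6] to minimize the number of fixed points.

**Proposition 3.1.** *For every $n$ there is $\Phi\in\mathrm{Symp}(\mathbb D)$ in the class $\mathfrak b$ with the following properties.*

(i) *The points of $X_B$ of period at most $n$ form a finite set $A_n$. It has the type of the union of the orbits of period at most $n$ in $\mathcal L$.*

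(ii) *If an orbit in $A_n$ has period $q$, and its class is required but not definite, then its points have non-zero fixed point index for $\Phi^q$.*

(iii) *Let $O\subset B$ be a single cycle of one-pronged singularities of $\varphi$. Then $\Phi$ can be modified in small discs around $O$, disjoint from $A_n$ and from the other marked points, to a conservative map $\Phi'$ whose points of period at most $n$ in $X_{B\setminus O}$ are exactly those of $A_n$.*

*Proof.* Let $\mathcal P$ be the finite collection of blocks that have period at most $n$ or touch a piece, thickened if necessary. In polar coordinates $(\rho,\theta)$ we use the area form $d\rho\wedge d\theta$. The flow $\psi_t$ of a function $H$ is given by $\dot\theta=H_\rho$, $\dot\rho=-H_\theta$.

*Step 1: local form.* Collapse the boundary circles of the pseudo-Anosov pieces to points. The invariant foliations give an invariant area form, and flat coordinates in which $\varphi$ has derivative $\pm\,\mathrm{diag}(\lambda,\lambda^{-1})$. Each singular, marked or collapsed point with $k$ prongs has a neighborhood, called a *zone*, in which
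$$\varphi=R\circ\psi_1,\qquad H=a\rho\sin k\theta,\qquad a>0.$$
Here $R$ permutes the zones rigidly and preserves $H$.

*Step 2: surgery.* Fix a small $\rho_0$. In $\{\rho\le\rho_0\}$ replace $a\rho$ by a function $\chi(\rho)$ with $\chi,\chi'>0$ for $\rho>0$. At singular and marked points take $\chi$ flat at $0$. At a collapsed circle, remove $\{\rho<\rho_0/2\}$ and glue the adjacent block back in.

On the blocks of $\mathcal P$ put $R=\varphi$ and $H=\epsilon H_P$, where $H_P$ is given by Lemma A.1 and is transported along each cycle. Choose an invariant area form that is standard in the coordinates of that lemma. For small $\epsilon$, the functions $\chi$ can be chosen so that the definitions of $H$ join smoothly. Let $\Phi=R\circ\psi_1$ on blocks and zones, and $\Phi=\varphi$ on the rest of the pseudo-Anosov pieces.

There remain the annuli between consecutive blocks of $\mathcal P$, with rotation numbers $r\neq r'$. By the definition of the labels, the return map of $\Phi$ rotates their boundary circles by amounts strictly between $r$ and $r'$. Extend $\Phi$ by smooth twist maps whose rotation numbers all lie in this open interval.

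Since $H$ is flat at $\infty$, we can blow this point up again to a boundary circle. Rescaling the area and applying Moser's theorem [15] gives an element of $\mathrm{Symp}(\mathbb D)$. Shrinking $H$ to zero on the blocks gives an isotopy to a standard form, relative to $B$ and to the orbits found in Step 3.

*Step 3: periodic points.* The annuli between the blocks contain no point of period at most $n$, by the choice of $\mathcal P$. If $\rho_0$ is small, an orbit segment of length $n$ that meets a block or a modified part of a zone stays within the blocks and zones. There $\Phi^j=R^j\psi_j$. So a point of period $j\le n$ on such a segment is fixed by $\psi_{j\ell}$, where $\ell$ is the order of $R$.

In a zone,
$$\dot\rho=-k\chi\cos k\theta,\qquad \tfrac{d}{dt}\cos k\theta=-k\chi'\sin^2k\theta\le0 .$$
Hence every non-constant flow line that meets a zone escapes for good in one time direction. The non-constant closed flow lines inside the blocks have periods at least $\mathrm{const}/\epsilon$, cf. [14]. For small $\epsilon$, the point must therefore be a critical point of $H$.

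By Lemma A.1, the unmarked critical points are the pseudo-Anosov singularities, the centers, and $\nu(P)$ regular orbits in each cycle of blocks. All other orbits of period at most $n$ are unchanged pseudo-Anosov orbits. This proves (i).

For (ii), a non-singular pseudo-Anosov orbit is hyperbolic. At a center, or at a singularity whose prongs are rotated, $D\Phi^q$ is a non-trivial rotation and the index is $1$. In the remaining cases $\Phi^q=\psi_q$ locally, and $H$ has the form $\mathrm{const}+\chi(\rho)\sin j\theta$ with $j\ge2$. The index is then $1-j$.

For (iii), the return map of $R$ to a one-pronged zone is the identity. In the zones of $O$, take $\chi(\rho)$ to be a small multiple of $\sqrt\rho$ near $0$. Then $H$ is linear in Cartesian coordinates near $O$, so these critical points disappear. The rest of Step 3 is unchanged. ∎

## 4. Existence of periodic points

### 4.1 Classes of non-zero index

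The following argument is due to Asimov and Franks [16] and Hall [17]. It does not use the measure.

**Proposition 4.1.** *Every $F\in\mathfrak b$ has a standard orbit in each required class $h$ that is not definite.*

*Proof.* Let $q$ be the degree of $h$, and let $F_t$ be an isotopy from $\Phi$ to $F$, where $n\ge q$. Consider the pairs $(t,x)$, $x\in X_B$, with $F_t^q(x)=x$ and associated lift in $h$. They form an open subset of the set of all solutions of $F^q_t(x)=x$. This subset is compact, since $h$ is not peripheral by (P2).

All these points have period exactly $q$, since $h$ is primitive. The type of the orbit is therefore locally constant. Hence the total fixed point index of the standard points does not depend on $t$. It is non-zero for $\Phi$, by (P1) and Proposition 3.1(ii). ∎

### 4.2 Definite classes

**Proposition 4.2.** *Every conservative $F\in\mathfrak b$ has an orbit in each definite class $h$.*

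A *Brouwer line* of a plane homeomorphism $g$ is an oriented, properly embedded line whose open left side $L$ satisfies $g(\overline L)\subset L$. We use the following result.

**Theorem 4.3** (Le Calvez [8]). *Let $g$ be an orientation preserving homeomorphism of the plane without fixed points. Suppose that it commutes with a discrete group of orientation preserving homeomorphisms acting freely and properly. Then the group preserves an oriented topological foliation by Brouwer lines of $g$. Every point $z$ is joined to $g(z)$ by a path positively transverse to this foliation.*

Let $P$ be a block of the class $h$. It has no center, and $s(P)\le1$. Choose a lift $\widetilde P$, and let $g\in h$, of degree $q$, fix it pointwise when acting through $\varphi$. Let $\Pi$ be the stabilizer of $\widetilde P$ in the deck group, and let $u\in G_B$ act on $\widetilde P$ as a lift of $R_P$. Then $g$ commutes with $\Pi$ and with $u$, because the commutators are deck transformations fixing $\widetilde P$ pointwise. Moreover, $u$ normalizes $\Pi$.

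Give $X_B$ a complete hyperbolic metric of finite area, and let $G_B$ now act on $\mathbb H^2$ through $F$. The planar surface $Y=\mathbb H^2/\Pi$ has a cusp for each marked point of $P$ and a funnel for each boundary circle. By (2.1) there are at least two funnels. The element $u$ permutes the cusps transitively. The element $g$ induces a homeomorphism $f$ of $Y$, which fixes each end and preserves the lift $\hat\mu$ of the invariant measure $\mu$.

**Lemma 4.4.** *Let $E\subset Y$ be a Borel set that contains or misses a neighborhood of each funnel end. If $f(E)\subset E$, then $\hat\mu(E\setminus f(E))=0$.*

*Proof.* Compact subsets of $Y\cup\{\text{cusps}\}$ have finite measure. So $\int(1_E-1_{f(E)})\,d\hat\mu$ is defined, and it depends only on which funnel ends $E$ contains. By additivity it suffices to show that it vanishes for the set $E_c$ cut off by the closed lift $\hat c$ of a curve $c$ parallel to a boundary circle of $P$. We choose $c$ with $\mu(c)=0$.

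Off the curves, $1_{E_c}-1_{f(E_c)}$ is the degree function of a singular 2-chain in $Y$ with boundary $\hat c-f(\hat c)$. Project this chain to $X_B$. Its degree function is then summed over fibres, and its boundary becomes $c-F^q(c)$.

Let $D\subset S$ be the disc with oriented boundary $c$. The projected degree function differs from $1_D-1_{F^q(D)}$ by a constant. Both vanish at $\infty$, so they are equal. The integral is thus $\mu(D)-\mu(F^qD)=0$. ∎

A *cycle* in $Y$ is either a simple closed curve, or a finite non-empty family of properly embedded oriented lines from cusps to cusps, with as many lines arriving at each cusp as leaving it. The lines may cross one another.

**Lemma 4.5.** *There is no cycle all of whose lifts are Brouwer lines of $g$.*

*Proof.* Suppose there is one, and let $L$ range over the left sides of the lifts. Fix $z_0\in\mathbb H^2$ and put
$$\delta(z)=\sum_L\big(1_L(z)-1_L(z_0)\big).$$
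The sum is finite, because the lifts form a locally finite family. The cycle closes up in the sphere $Y\cup\{\text{ends}\}$, so it has intersection number zero with every loop in $Y$. Hence $\delta$ descends to $Y$, where it is constant near each funnel end.

Since $g(\overline L)\subset L$, we have $\delta\circ f\ge\delta$, with strict inequality on a non-empty open set. But Lemma 4.4, applied to the sets $\{\delta\ge j\}$, gives $\delta\circ f=\delta$ almost everywhere. This contradicts the full support of $\mu$. ∎

*Proof of Proposition 4.2.* Suppose that $g$ has no fixed point. We adapt the analysis of foliations of Hamiltonian homeomorphisms in [8]. Twisting at the circles at infinity is used in a similar way in [18].

*Step 1: twisting at infinity.* The action of $G_B$ extends to $\partial\mathbb H^2$, where it does not depend on the representative of $\mathfrak b$, cf. [11]. Thus $f$ extends to the ideal boundary circles of the funnels.

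Let $J$ be the ideal arc facing a boundary line of $\widetilde P$, and let $T\in\Pi$ be the positive generator of its stabilizer. Through $\varphi$, the element $g$ translates the boundary line of the next piece by a rational multiple $\sigma\neq0$ of $T$. The sign of $\sigma$ is the label.

For a suitable $a>0$, the element $g^aT^{-a\sigma}$ fixes that line pointwise. It then fixes a point of $J$: a limit point of the piece if the piece is periodic, and the endpoint of a prong otherwise. So $g$ has translation number $\sigma$ on $J$. Since $P$ is definite, $g$ moves all points of all these arcs in the same direction, relative to the boundary orientation.

*Step 2: the foliation.* Attach a *collar* $S^1\times[0,\infty)$ to each ideal circle, obtaining a surface $Y^*$. Extend $f$ so that it preserves the circles $S^1\times\{t\}$. For $t\le 1$, interpolate linearly between its lift on $J$ and an irrational rotation in the same direction. For $t\ge1$, use that rotation.

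The extended lift $g$ has no fixed points, so Theorem 4.3 gives a foliation of $Y^*$. We regard it as a foliation of the sphere $Y^*\cup\{\text{ends}\}$, singular at the ends.

*Step 3: transverse loops.* Let $x$ lie in the collar of a funnel end $e$. For every $\epsilon>0$ there is a periodic $\epsilon$-chain through $x$ in a fixed compact part of the collar. Indeed, one can drift to $t=1$, follow the irrational rotation, and drift back.

Being joined by a positively transverse path is an open relation. For small $\epsilon$, the chain therefore gives a positively transverse loop $\Gamma$ through $x$. This loop is homotopic to a non-zero multiple of a small loop around $e$, in the direction found in Step 1.

Normalize the winding number $w$ of $\Gamma$ to be positive at $e$ and zero at all other ends. It is bounded and monotone along leaves, and it changes at each crossing of $\Gamma$. The sense of monotonicity is the same for all $e$, by Step 1. Reading the leaves backwards if necessary, we assume that $w$ increases.

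In particular, each leaf crosses $\Gamma$ finitely often. So a leaf that meets a collar is not closed and is not contained in the limit set of any leaf. If it joins two ends, then it ends at the funnel end of that collar and does not start there.

*Step 4: conclusion.* A closed leaf would miss the collars, so it is excluded by Lemma 4.5. A leaf from a cusp $b$ to a cusp $u^j(b)$ would also miss the collars. Its images under the powers of $u^j$ would form a cycle. Their lifts are Brouwer lines, because $u$ commutes with $g$. So this is excluded too.

By the Poincaré–Bendixson theorem, a limit set that is neither a closed leaf nor a single end contains a leaf joining ends. That leaf would miss the collars and hence join cusps, which is impossible. Thus every leaf joins two ends. By Step 3 it starts at a cusp, and therefore it ends at a funnel end.

For each funnel end $e$, the leaves ending at $e$ are exactly those that meet its open collar. They fill a non-empty open set, and these sets partition $Y^*$. As there are at least two funnel ends, this contradicts the connectedness of $Y^*$.

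Hence $g$ has a fixed point. Since $g$ is primitive, the corresponding orbit has class $h$. ∎

## 5. Braiding of periodic points

The orbit provided by Proposition 4.2 may be braided in the wrong way. The next result removes this defect.

**Proposition 5.1.** *Every conservative $F\in\mathfrak b$ has a standard orbit in each required class.*

The proof enlarges $B$. For a finite $F$-invariant set $B'\supset B$, we write $\Phi_{B'}$ for the map of Proposition 3.1 in the class of $F$ relative to $B'$. We take $n$ to be the degree of the class under discussion.

Suppose that an orbit $K\subset X_{B'}$ of $\Phi_{B'}$ has a primitive $B$-class. Then its $B'$-class $h'$ is primitive, hence required. Moreover,
$$\text{every }B'\text{-standard orbit in }h'\text{ has the same }B\text{-type as }K.\tag{5.1}$$

Call an orbit $O$ a *fold* if its points are one-pronged singularities of the standard form relative to $B\cup O$.

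**Lemma 5.2.** *An orbit $O$ in a definite class $h$ is standard or is a fold.*

*Proof.* Suppose that $O$ is not a fold. Let $\varphi'$ be a standard form relative to $B\cup O$, and let $Q$ be a piece that contains a point of $O$. Now unmark $O$.

*Case I: $Q$ is pseudo-Anosov, or it is periodic and still has negative Euler characteristic.* In the first situation the points of $O$ have at least two prongs. In both, $\varphi'$ is a standard form relative to $B$. So $O$ is standard by (P1).

*Case II: $Q$ becomes a disc without marked points.* Then $Q$ contains at least two points of $O$, which contradicts Lemma 2.5.

*Case III: $Q$ becomes an annulus in $\Sigma$.* Let $N$ be its union with the adjacent reducing annuli. The return map on $N$ is a twist map whose profile $\alpha$ equals a constant $r$ on $Q$. Replace $\alpha$ by a monotone function $\alpha^*$ with the same end values. If $N$ is a collar of $\partial\Sigma$, let $\alpha^*$ be the constant value of $\alpha$ at its interior boundary circle. The result is a standard form $\varphi$ relative to $B$, after a superfluous annulus has been absorbed into the adjacent pieces.

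Let $g\in h$ be the element that fixes a point over $O\cap Q$. It preserves a lift of $N$. Through $\varphi$, it acts there by translation over a positive multiple of $\alpha^*(\rho)-r$. If $N$ is a collar, the adjacent piece is periodic by (P2).

Since $h$ is required, $g$ has fixed points for $\varphi$. The argument for Lemma 2.4(b) shows that $r$ is a value of $\alpha^*$. We can therefore choose $\alpha^*=r$ on $Q$. The straight homotopy from $\alpha$ to $\alpha^*$ is then an isotopy relative to $B\cup O$. So $O$ is an orbit of $\varphi$, and it is standard by (P1). ∎

**Lemma 5.3.** *Proposition 5.1 holds if $F$ has finitely many orbits in the required class $h$.*

*Proof.* We use induction on the number $N$ of these orbits, for all $B$, $F$ and $h$ at once. By Proposition 4.1 we may assume that $h$ is definite. By Proposition 4.2, $N\geq1$. Take an orbit $O$ in $h$, and assume that it is not standard. By Lemma 5.2 it is a fold. Put $B'=B\cup O$ and $\Phi=\Phi_{B'}$.

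Let $h'$ be a required $B'$-class that maps to $h$. Then $F$ has at most $N-1$ orbits in $h'$. By induction, one of them, $O'$, is $B'$-standard.

We claim that $F$ has at least as many orbits in $h'$ as $\Phi$. By (P1), $\Phi$ has one or two, and two only if the block is definite with $s=0$. In that case, marking $O'$ gives a definite block with $s=1$, by Remark 2.3. Proposition 4.2 then gives a second orbit of $F$ in $h'$. This proves the claim.

Summing over $h'$, we see that $\Phi$ has at most $N-1$ orbits with $B$-class $h$, apart from $O$. Remove $O$ by Proposition 3.1(iii). The resulting conservative map $\Phi'$ has at most $N-1$ orbits in $h$, and they have the same $B$-types as for $\Phi$.

By induction, one of these orbits, $K$, is $B$-standard. As shown above, $F$ has a $B'$-standard orbit in the $B'$-class of $K$. This orbit is $B$-standard by (5.1). ∎

*Proof of Proposition 5.1.* Suppose that $F$ has no standard orbit in the required class $h$, of degree $q$.

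*Step 1: a sequence of folds.* Starting from $B_0=B$ and $h_0=h$, we construct invariant sets $B_j$ and required $B_j$-classes $h_j$ in which $F$ has no $B_j$-standard orbit.

Given $B_j$ and $h_j$, the class $h_j$ is definite by Proposition 4.1. By Proposition 4.2, $F$ has an orbit $O_j$ in $h_j$. Put $B_{j+1}=B_j\cup O_j$.

The map $\Phi_{B_{j+1}}$ has finitely many orbits in $h_j$. By Lemma 5.3, one of them, $K$, is $B_j$-standard. It differs from $O_j$, which is not $B_j$-standard. Let $h_{j+1}$ be the $B_{j+1}$-class of $K$. By (5.1), every $B_{j+1}$-standard orbit in $h_{j+1}$ is $B_j$-standard. So $F$ has none, and the construction continues.

It follows that $B_j$-standard orbits in $h_j$ are $B$-standard. Every $O_j$ has $B$-class $h$ and is not $B$-standard, so it is a fold relative to $B$.

*Step 2: compactness.* We can choose $O_0$ so that all $O_j$ lie in a compact subset of $X_B$. This is automatic unless the orbits of $F$ in $h$ accumulate at a marked point. By (P2), this can happen only at a single marked orbit $\mathbf b\subset B^+$.

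In that case, take small disjoint discs around the points of $\mathbf b$. Choose $O_0$ inside smaller discs that $F$ maps into the former ones. The boundary curves then form a system that is invariant up to isotopy relative to $B_1^+$. So a pseudo-Anosov piece $Q$ that contains a point of the fold $O_0$ may be assumed to lie in one of the discs, say $D$.

Filling in the holes of $Q$ within $D$ gives a disc. These filled discs are permuted by the standard form, so none contains another. A hole of $Q$ within $D$ would contain two marked points, hence a point of $O_0$, hence another filled disc. So $Q$ is itself a disc. If it contained no point of $\mathbf b$, it would contain at least two points of $O_0$, contradicting Lemma 2.5.

Thus $\mathbf b$ lies in pseudo-Anosov pieces relative to $B_1$. By (P2), $h_1$ is not peripheral to $\mathbf b$. The orbits $O_j$, $j\ge1$, have $B_1$-class $h_1$, so they stay away from $\mathbf b$.

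*Step 3: a curve that is essential relative to $B$.* Let $c_j$ be a boundary circle of a block of $h_j$, which exists by (2.1). Push it slightly into the block, keeping it periodic. We claim that $c_j$ is not contractible in $X_B$.

Otherwise it bounds a disc in $X_B$. This disc contains a point of some $O_i$, $i<j$, because $c_j$ is essential in $X_{B_j}$. It also contains a regular point of the block. Its images under the standard form relative to $B_j$ are disjoint or equal, because $c_j$ is periodic.

Both $O_i$ and the regular orbit have the primitive $B$-class $h$. By Lemma 2.5 they have the same $B$-type. But the regular orbit is $B$-standard and $O_i$ is not. This proves the claim.

*Step 4: contradiction.* By Step 2, a subsequence of the $O_j$ converges to an orbit in $X_B$. The limit has period $q$, since $h$ is primitive. Take $i<j$ large in this subsequence. Then $O_i$ and $O_j$ each have exactly one point in each of $q$ small discs around the limit orbit. Hence the $(B\cup O_i)$-class of $O_j$ is peripheral to $O_i$.

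This class is the image of $h_j$. So it contains an element $g$ that commutes with a deck transformation $T$ represented by $c_j$. Since $O_i$ is a fold, Lemma 2.4(c) shows that $T$ is a power of a small loop around a point of $O_i$. Then $c_j$ is contractible in $X_B$, contradicting Step 3. ∎

## 6. The main theorem

**Theorem 6.1.** *Let $B\subset\operatorname{int}\mathbb D$ be a finite set with at least two points, let $\mathfrak b$ be a mapping class relative to $B$, and let $n\ge1$. There is a smooth symplectomorphism $\Phi\in\mathfrak b$ such that:*

(i) *the points of $\operatorname{int}\mathbb D\setminus B$ of period at most $n$ form a finite set $A_n$, which has the type of the union of the orbits of period at most $n$ in the list $\mathcal L$;*

(ii) *every conservative homeomorphism $F\in\mathfrak b$ has a finite invariant set $A\subset\operatorname{int}\mathbb D\setminus B$ of the same type as $A_n$.*

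*Proof.* Proposition 3.1 gives $\Phi$ and (i). Order the orbits $K_1,\dots,K_r$ of $A_n$ so that the centers come first, and put $B_i=B\cup K_1\cup\dots\cup K_i$.

Suppose that a conjugate of $F$, by a homeomorphism isotopic to the identity relative to $B^+$, preserves $B_i$ and is isotopic to $\Phi$ relative to $B_i^+$. This holds for $i=0$. The conjugate is again conservative.

By Remark 2.3, $K_{i+1}$ belongs to the list relative to $B_i$. If it is a regular orbit of a block with a center, that center has smaller period and is already marked. So its $B_i$-class is primitive, hence required.

By Proposition 5.1, the conjugate of $F$ has an orbit of the same $B_i$-type as $K_{i+1}$. A further conjugation gives the statement for $i+1$. The case $i=r$ is (ii). ∎

Let $\gamma$ be any 2-colored braid with $n$ red strands whose black strands represent $\mathfrak b$. An invariant set $A$ of $F$ *realizes* $\gamma$ if the class of $F$ relative to $A\cup B$ is conjugate to $\gamma$ modulo full twists, with $A$ corresponding to the red strands. Let $\mathcal N(\gamma)$ be the number of unions of orbits in $\mathcal L$ that realize $\gamma$. It is finite.

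**Corollary 6.2.** *Every conservative homeomorphism in $\mathfrak b$ has at least $\mathcal N(\gamma)$ invariant sets in $\operatorname{int}\mathbb D\setminus B$ that realize $\gamma$. Some smooth symplectomorphism in $\mathfrak b$ has exactly $\mathcal N(\gamma)$, for all $\gamma$ with at most $n$ red strands simultaneously. In particular, $\gamma$ is forced if and only if $\mathcal N(\gamma)>0$.*

*Proof.* The conjugacy in Theorem 6.1(ii) matches the invariant subsets of $A_n$ with those of $A$, preserving types. Every invariant set of $\Phi$ in $X_B$ with at most $n$ points lies in $A_n$. ∎

Since the minimum is attained by a symplectomorphism, $\mathcal N(\gamma)\ge|P_t|$ whenever the bound of [1] applies.

**Example 6.3.** Let $B$ have three points, and let $\mathfrak b$ be represented by $\sigma_1^{2w}$, with $w\ge2$. There is one reducing annulus, with twist of absolute value $w$. Both pieces are pointwise fixed and have $s=2$, so they contribute no orbits. The list consists of two orbits for every rational rotation number in $(0,w)$.

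Let $\gamma$ have one red strand for each of the rotation numbers $1,\dots,w-1$. These strands are distinguished by their linking numbers with $B$, so
$$\mathcal N(\gamma)=2^{w-1}.$$
The bound of [1] is at most $w$ here. Indeed, the index can be computed from an integrable twist map. Its invariant sets realizing $\gamma$ form one non-degenerate torus of dimension $w-1$, so the homology of the index occupies at most $w$ degrees.

The two fixed points with a given rotation number also form a forced braid. This braid is improper, since its red strands can collapse onto each other.

**Example 6.4.** Let $B$ have four points, and let $\mathfrak b$ be represented by $\sigma_1^2\sigma_3^2$. The outer piece has two boundary circles with the same label, and $\infty$ is its only marked point. So $\nu=1$, and exactly one further fixed point is forced. Its strand can be moved onto $\partial\mathbb D$. The braid is thus cylindrical, and is not covered by [1].

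For $\sigma_1^2\sigma_3^{-2}$ the two labels differ, so $\nu=0$. Some symplectomorphism in this class has no interior fixed point outside $B$.

**Remark 6.5.** If $\#B=1$, an irrational rotation shows that nothing is forced. If $B=\varnothing$, one fixed point is forced, by Poincaré recurrence and Brouwer's translation theorem, and nothing else is.

**Remark 6.6.** The map $\Phi$ must in general depend on $n$, in contrast with the non-conservative theory of [4]. For the trivial class with $\#B=2$ the list is empty. Yet an area and orientation preserving homeomorphism of the sphere with three fixed points has infinitely many periodic points, by a theorem of Franks [19]. So every area-preserving map in this class has infinitely many further orbits, although no individual braid is forced.

## Appendix A. Functions with few critical points

**Lemma A.1.** *Every block $P$ carries a smooth $R_P$-invariant function $H_P$ whose critical points are the marked points, the center, and $\nu(P)$ regular $R_P$-orbits. In suitable coordinates, with $\rho$ increasing outwards near $\partial P$, it has the following forms.*

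(i) *Near a critical point, $H_P=\mathrm{const}+\chi(\rho)v(\theta)$. Here $v=\pm1$ or $v=\sin j\theta$, and $\chi$ is flat at $0$ with $\chi'>0$ for $\rho>0$.*

(ii) *Near a circle with label $\pm$, $H_P=\mathrm{const}\pm\rho$.*

(iii) *Near a circle with label $k$, $H_P=\chi(\rho)\sin k\theta$, with $\chi,\chi'>0$.*

*If $P$ is not definite and $s(P)=0$, then $v=\sin j\theta$ with $j\ge2$.*

*Proof.* The quotient $\bar P=P/R_P$ is planar. Its boundary circles inherit labels, where a label $k$ is divided by the order of the stabilizer of the circle. We first construct a continuous function on $\bar P$ with the required boundary behavior. It will be smooth without critical points outside $\kappa(P)$ points, near which it equals $\mathrm{const}+r\,v(\theta)$ in ordinary polar coordinates.

Suppose that $P$ is not definite, and let $\bar P$ have $a$ boundary circles. Give each circle a sign, keeping the signs that are labels, so that both signs occur if $a\ge2$. Choose a tree in the sphere with these circles as vertices and with opposite signs at adjacent vertices. Its dual graph is a bouquet of $a-1$ loops at a point $z_0$. Each face contains one circle, and adjacent faces have opposite signs.

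Join $z_0$ to each circle with label $k$ by $2k$ disjoint arcs that leave from one corner of its face. They cut the face into $2k$ discs. Give these alternating signs, with the disc along the bouquet keeping its old sign.

Assign length one to the loops and infinite length to the arcs. Make each face a flat half-cylinder or half-plane, and take as function the distance to the graph, multiplied by the sign of the face. It is smooth without critical points away from $z_0$. Near $z_0$ it equals $r\sin j\theta$, where
$$j=a-1+\sum k$$
and the sum runs over the integer labels of $\bar P$.

Truncating the half-cylinders gives (ii). At an end with label $k$, there are $2k$ half-planes glued along rays. After a horizontal reparametrization of one of them, the function equals $r\sin k\theta$ far out. Truncation gives (iii).

If $P$ is definite and has boundary, remove a small disc from $\bar P$ and give the new circle the opposite sign. Apply the construction above, and put the disc back with a single extremum. If $P$ has no boundary, use a height function.

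Now move the $\kappa(P)$ exceptional points to images of marked points or of the center, as far as there are any. At the remaining images of such points the function is regular, so it has the form $\mathrm{const}+r\sin\theta$. Lift to $P$. Near all the distinguished points, replace $r$ by a flat increasing function. This gives (i) and creates no other critical points. The number of regular critical orbits is $\max\{0,\kappa-s\}=\nu(P)$.

Finally, suppose that $P$ is not definite and $s(P)=0$. Then $a\ge2$: this follows from (2.1) if $R_P=\mathrm{id}$, and otherwise both poles lie in caps. If $a=2$, then $P$ is an annulus without marked points. Since it is not definite, it has an integer label. In all cases $j\ge2$. ∎
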